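\documentclass{amsart}
\usepackage{amssymb}

\title{Elliptic tails and the enumerative geometry of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cnums}{{\mathbf C}}
\newcommand{\znums}{{\mathbf Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\begin{abstract}
Bryan and Leung expressed the number of genus $g$ curves through $g$ points,
in a primitive class on a $K3$ surface, in terms of quasi-modular forms. We
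give a short proof of their formula for every $g$. On an elliptic $K3$
surface, attaching genus one tails over smooth fibers is an \'etale map of
moduli spaces, and the tails are counted by the Eisenstein series $G_2$,
constant term included. This reduces every genus to genus zero. Together with
the topological recursion relation, used as by Ionel--Parker and Lee, it also
determines the genus zero numbers. The proof requires no study of singular
fibers, no relative invariants, and no sum or degeneration formula. It applies
to the rational elliptic surface as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a projective $K3$ surface $X$ and a primitive effective class $C$ on it,
and write $C^2=2(g+n)-2$. Bryan and Leung \cite{BL} introduced an invariant
$N_g(n)$ counting the $n$-nodal curves of geometric genus $g$ in $|C|$ through
$g$ general points. We recall the definition in Section \ref{sec:def}. Put
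\[
F_g(q)=\sum_{n\ge 0}N_g(n)q^n .
\]
The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Main Theorem; Bryan--Leung]\label{thm:main}
For every $g\geq 0$,
\[
F_g(q)=\Bigl(\sum_{k\ge1}k\sigma(k)q^{k-1}\Bigr)^{g}
\prod_{m\ge1}(1-q^m)^{-24}
=\Bigl(\frac{dG_2}{dq}\Bigr)^{g}\frac{q}{\Delta(q)} .
\]
\end{thm}

The first two series begin
\begin{align*}
F_0&=1+24q+324q^2+3200q^3+\cdots,\\
F_1&=1+30q+480q^2+5460q^3+\cdots .
\end{align*}
Here $\Delta(q)=q\prod_{m\geq1}(1-q^m)^{24}$ is the discriminant form and
$\sigma(k)=\sum_{d|k}d$ for $k\geq 1$. We set
\[
\sigma(0)=-\frac1{24},
\]
so that the Eisenstein series is $G_2(q)=\sum_{k\ge0}\sigma(k)q^k$.

The formula was predicted by Yau and Zaslow \cite{YZ} for $g=0$ and by
G\"ottsche \cite{Go} in general. In genus zero it can be proved with moduli of
sheaves and the Euler characteristics of Hilbert schemes \cite{Be,PT}.

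The proofs for arbitrary $g$ start from the classes $S+hF$ on an elliptic $K3$
surface with section $S$ and fiber $F$. Bryan and Leung evaluate the
contribution of every component of the moduli space. Most of their work
concerns multiple covers of the $24$ nodal fibers, which they treat by
comparison with blow-ups of $\P^2$, Cremona transformations, and a bijection
with partitions; see \cite{De} for a recent account. Lee \cite{Lee}, extending
an argument of Ionel and Parker \cite{IP} for the rational elliptic surface,
deduces the theorem from three identities. If $H(q)$ is the generating series
of the genus one descendent invariant $\langle\tau_1(F)\rangle$, they read
\begin{equation}\label{eq:three}
H=\tfrac1{12}\,(qF_0'-F_0),\qquad H=2G_2F_0,\qquad F_g=(G_2')^gF_0 .
\end{equation}
The first is immediate from the topological recursion relation. The difficulty
is in the other two. For these Lee degenerates the surface, defines relative
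invariants for families, and establishes a family version of the symplectic
sum formula. Maulik, Pandharipande and Thomas \cite{MPT} prove an algebraic
degeneration formula for $K3$ surfaces, and obtain a result on Hodge integrals
that contains Theorem \ref{thm:main}.

The proof of Lee is the closest to ours. We keep the plan \eqref{eq:three},
which is due to Ionel--Parker and Lee, but we prove the second and third
identities directly on one fixed surface. The key point is a product structure
(Theorem \ref{thm:tails}). Where the genus of a stable map is carried by
elliptic tails over smooth fibers, the moduli space and its virtual class are
the product of the genus zero moduli space and a smooth space of tails. The
tails of degree $k$ over a given fiber count $\sigma(k)$, even for $k=0$. A
point condition multiplies this count by $k$, and the descendent $\tau_1(F)$
multiplies it by $2$. All covers of singular fibers stay inside the genus zero
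factor, which we never need to describe. We use neither the type nor the
number of the singular fibers: the exponent $24$ comes from
$\int_{\Mbar_{1,1}}\psi=1/24$.

The same argument gives the companion formula of \cite{BL}.

\begin{thm}[Bryan--Leung]\label{thm:E1}
Let $Y$ be the blow-up of $\P^2$ at the base points of a general pencil of
cubics, with fiber $F$ and any section $S$. Let $N^Y_g(n)$ be its genus $g$
Gromov--Witten invariant with $g$ point conditions in the class $S+(g+n)F$.
Then
\[
\sum_{n\geq 0}N_g^Y(n)q^n=\Bigl(\frac{dG_2}{dq}\Bigr)^{g}
\prod_{m\ge1}(1-q^m)^{-12}.
\]
\end{thm}

From Gromov--Witten theory we assume only the existence of the virtual class
and its basic axioms, listed in Section \ref{sec:def}. Several other
ingredients have known sources. The shape of stable maps in the class $S+hF$,
and the count $k\sigma(k)$ of marked covers of a smooth fiber, come from
\cite{BL}. Lemma \ref{lem:node} is the familiar obstruction to smoothing a
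contracted elliptic tail (compare \cite{Pa,Va}), applied after projecting to
the base of the fibration. The position of such a tail is the branch point of
\cite{FP}. Virtual classes are compared by a formula of Siebert \cite{Si},
whose short proof we include.

Section \ref{sec:def} defines $N_g(n)$. Section \ref{sec:comp} states the
product theorem and derives the Main Theorem from it. Section \ref{sec:tails}
proves the product theorem, and Section \ref{sec:E1} treats the rational
elliptic surface.

\section{Reduced invariants and the definition of $N_g(n)$}\label{sec:def}

In this section we recall the invariants and the standard facts about them
that we use. We work over $\cnums$, and Chow groups have rational
coefficients.

Bryan and Leung define their invariants with the twistor family of $X$ and
compute them algebraically. The algebraic form of their construction is the
\emph{reduced} virtual class \cite{MP,KT}, with which we work throughout.

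For a nonzero class $C$, let $\M_{g,r}(C)$ be the stack of $r$-pointed genus
$g$ stable maps to $X$ of class $C$, and put $\M_g(C)=\M_{g,0}(C)$. Write $p$
for the projection from the universal curve and $f$ for the universal map. Let
$\mathfrak M_{g,r}$ be the smooth stack of prestable curves. By
\cite[Theorem 2.4]{KT}, $\M_g(C)$ has a perfect obstruction theory, given by a
two-term complex of vector bundles, whose virtual tangent bundle has
$K$-theory class
\begin{equation}\label{eq:Tred}
T^{\red}_g=Rp_*f^*TX+T\mathfrak M_g+1 .
\end{equation}
The trivial summand $1$ is the difference from the ordinary theory. The
resulting class $[\M_g(C)]^{\red}$ has dimension $g$. Its flat pullback to
$\M_{g,r}(C)$ is $[\M_{g,r}(C)]^{\red}$, and we write
\[
\langle\alpha_1,\dots,\alpha_r\rangle_{g,C}
=\int_{[\M_{g,r}(C)]^{\red}}\ev_1^*\alpha_1\cdots\ev_r^*\alpha_r .
\]
An insertion $\tau_1(\alpha)$ carries an extra factor $\psi$, the first Chern
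class of the cotangent line at the marked point.

The usual axioms \cite{Beh} take the following form; see \cite{MP,MPT,Bu}.
\begin{enumerate}
\item[(i)] The invariants are unchanged by deformations of $X$ that keep $C$
of type $(1,1)$. In particular, for $C$ primitive and effective, invariants
with point insertions depend on $(X,C)$ only through $C^2$.
\item[(ii)] In an invariant without descendents, inserting a divisor $\alpha$
multiplies by $\alpha\cdot C$, and inserting $1$ gives zero.
\item[(iii)] The splitting axiom holds. At a nonseparating node it has the
usual form. At a separating node one side carries the reduced class and the
other carries the ordinary virtual class. The ordinary class vanishes unless
that side has class zero.
\end{enumerate}

\begin{definition}
For $C$ primitive and effective with $C^2=2(g+n)-2$, set
\[
N_g(n)=\langle\pt,\dots,\pt\rangle_{g,C}\qquad\text{($g$ insertions)}.
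\]
\end{definition}

For very general $(X,C)$ this is the actual number of curves of genus $g$ in
$|C|$ through $g$ general points \cite[Lemma 3.4]{De}. We shall not need that
fact.

The next lemma is the first identity in \eqref{eq:three}; compare
\cite[Proposition 3.1]{Lee}.

\begin{lem}\label{lem:TRR}
Let $C$ be primitive and effective with $C^2=2h-2$, and let $F$ be a divisor
with $F\cdot C=1$. Then
$\langle\tau_1(F)\rangle_{1,C}=\frac{h-1}{12}N_0(h)$.
\end{lem}

\begin{proof}
On $\Mbar_{1,1}$, the class $\psi$ is $1/24$ times the pushforward of
$[\Mbar_{0,3}]$ under gluing. On $\M_{1,1}(C)$, the class $\psi$ is the
pullback of this class plus the boundary divisor where the marked point lies
on the genus zero side of a separating node. Splitting therefore gives the
topological recursion relation
\begin{equation}\label{eq:TRR}
\langle\tau_1(F)\rangle_{1,C}
=\frac1{24}\sum_a\langle F,e_a,e^a\rangle_{0,C}
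+\sum_{\substack{C'+C''=C\\ C'\neq0}}\sum_a
\langle F,e_a\rangle_{0,C'}\langle e^a\rangle^{\vir}_{1,C''}.
\end{equation}
Here $e_a$ and $e^a$ are dual bases of $H^*(X)$, and the last factor is an
ordinary invariant. It vanishes for $C''\ne0$ by (iii), and for $C''=0$ it is
$-\frac1{24}\int_Xc_1(X)e^a=0$. By (ii), the first sum over $a$ is
$C^2\cdot N_0(h)$.
\end{proof}

\section{Computation of $N_g(n)$}\label{sec:comp}

Let $\pi:X\to\P^1$ be any elliptic $K3$ surface with a section $S$, and let
$F$ be the fiber class. The class $C_h=S+hF$ has $C_h\cdot F=1$ and
$C_h^2=2h-2$. It is therefore primitive, and it computes $N_g(n)$ for $h=g+n$.

Fix a nonempty Zariski open set $U\subset\mathbf A^1\subset\P^1$ over which
$\pi$ is smooth, and let $t$ be the coordinate on $\mathbf A^1$. We also write
$t$ for its pullbacks. For $b\in U$ the fiber $F_b$ is an elliptic curve with
origin $S\cap F_b$.

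\subsection{Tails}

\begin{lem}\label{lem:shape}
Let $f:D\to X$ be a stable map of genus $g$ and class $C_h$.
\begin{enumerate}
\item[(a)] One component of $D$, also denoted $S$, maps isomorphically to $S$.
The rest of $D$ is a disjoint union of connected curves, called \emph{tails}.
They map to distinct fibers, each meets $S$ in one point $o$, and their
arithmetic genera add up to $g$. Moreover $h\geq0$.
\item[(b)] An unmarked tail $E$ over $b\in U$ has genus at least one. If its
genus is one, then either $(E,o)$ is a contracted stable one-pointed curve, or
$E$ is smooth and $(E,o)\to F_b$ is an isogeny. In both cases $E$ is
irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H^1(X,\OO)=0$, the effective divisor $f_*[D]$ is linearly equivalent to
$S+hF$. On a general fiber it cuts out a point linearly equivalent to the
origin, hence equal to it. So $f_*[D]$ is $S$ plus an effective vertical
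divisor of class $hF$. A connected curve over $b$ can meet the component $S$
only at its one point over $b$. This proves (a).

If $E$ is contracted, then $(E,o)$ is a stable curve and has positive genus.
Otherwise some component of $E$ dominates $F_b$ and has positive geometric
genus. When $E$ has genus one, this component is smooth and the other
components form contracted rational trees. Each tree meets the rest of $D$ in
at most two points, so stability excludes it.
\end{proof}

In particular, a map in $\M_0(C_h)$ has no tails over $U$, and $\M_0(C_h)$ is
empty for $h<0$. We put $N_0(h)=0$ for $h<0$. The space $\M_0(C_0)$ consists
of the embedding of $S$ alone. It is a reduced point, because the normal
bundle of $S$ has no sections. Hence
\begin{equation}\label{eq:initial}
N_0(0)=1 .
\end{equation}

Let $\T_k$ be the space of genus one tails of degree $k$ as in
Lemma \ref{lem:shape}(b), with its projection $b:\T_k\to U$. For $k\ge1$, an
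isogeny of degree $k$ onto $F_b$ has no automorphisms and corresponds to a
sublattice of index $k$ in $H_1(F_b,\znums)$. Thus $\T_k\to U$ is a finite
\'etale cover of degree $\sigma(k)$. For $k=0$ we have
$\T_0=U\times\Mbar_{1,1}$. Define
\[
[\T_k]^{\vir}=[\T_k]\quad(k\geq1),\qquad
[\T_0]^{\vir}=-\psi\cap[\T_0].
\]
Since $\int_{\Mbar_{1,1}}\psi=1/24$, we have
\begin{equation}\label{eq:sigma}
b_*[\T_k]^{\vir}=\sigma(k)\,[U]\qquad\text{for all }k\ge0 .
\end{equation}

For $\kk=(k_1,\dots,k_g)$ with $k_i\geq0$, put $|\kk|=\sum k_i$. Let
$\T_\kk\subset\prod\T_{k_i}$ be the open set where the base points
$b_1,\dots,b_g$ are distinct, and let $[\T_\kk]^{\vir}$ be the restriction of
the product class. The following theorem is proved in Section \ref{sec:tails}.

\begin{thm}\label{thm:tails}
Attaching tails to a genus zero map defines an \'etale morphism
\[
\gamma:\M_0(C_{h-|\kk|})\times\T_\kk\longrightarrow\M_g(C_h),
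\]
and
$\gamma^*[\M_g(C_h)]^{\red}=[\M_0(C_{h-|\kk|})]^{\red}\times[\T_\kk]^{\vir}$.
\end{thm}

We apply it twice. Both times we use that an \'etale morphism of
Deligne--Mumford stacks is an open embedding if it is injective on closed
points and bijective on their automorphism groups.

\subsection{Point conditions}

\begin{prop}\label{prop:points}
$F_g=(dG_2/dq)^g\,F_0$.
\end{prop}

\begin{proof}
Put $h=g+n$. The evaluation map $\ev:\M_{g,g}(C_h)\to X^g$ pushes the reduced
class forward to $N_g(n)[X^g]$. We compute this multiple over the open set
$X^g_\circ$ of tuples $(x_1,\dots,x_g)$ whose points lie off $S$ and in
distinct fibers over $U$.

Consider a stable map whose marked points go to such a tuple. The $i$th marked
point lies on a tail over $\pi(x_i)$. This tail is not contracted, because
$x_i\notin S$. So each of these $g$ tails has a component of positive
geometric genus. The total genus is $g$, so each consists of a smooth genus
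one curve and contracted rational trees, and the rest of the domain has genus
zero. A tree would be stable only if it contained both $o$ and the marked
point, which is impossible since $x_i\notin S$. The map therefore consists, in
a unique way, of a genus zero map, isogenies $u_i:E_i\to F_{\pi(x_i)}$ of
degrees $k_i\geq1$, and points $y_i\in u_i^{-1}(x_i)$. Its automorphisms are
those of the genus zero map.

The data $(u_i,y_i)_{i=1}^g$ form a finite \'etale cover $W_\kk\to X^g_\circ$
of degree $\prod k_i\sigma(k_i)$. Gluing gives a morphism
\[
\coprod_{k_1,\dots,k_g\ge1}\M_0(C_{h-|\kk|})\times W_\kk
\longrightarrow\ev^{-1}(X^g_\circ).
\]
Each piece of the source is open in the base change of $\gamma$ along
$\M_{g,g}(C_h)\to\M_g(C_h)$. By Theorem \ref{thm:tails}, the morphism is
\'etale and pulls the reduced class back to
$[\M_0(C_{h-|\kk|})]^{\red}\times[W_\kk]$. By the previous paragraph it is an
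isomorphism. On closed points, and hence on cycles, $\ev$ is the projection
through $W_\kk$. Therefore
\[
N_g(n)=\sum_{k_1,\dots,k_g\geq1}N_0(g+n-|\kk|)\prod_{i=1}^gk_i\sigma(k_i).
\]
The right side is the coefficient of $q^n$ in $(dG_2/dq)^gF_0$.
\end{proof}

\subsection{The descendent invariant}

\begin{prop}\label{prop:desc}
$\displaystyle\langle\tau_1(F)\rangle_{1,C_h}
=2\sum_{k=0}^h\sigma(k)N_0(h-k)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:shape}, a map in $\M_1(C_h)$ has at most one tail over $U$.
Theorem \ref{thm:tails} thus identifies $\coprod_k\M_0(C_{h-k})\times\T_k$
with an open substack $\M^\circ\subset\M_1(C_h)$, consisting of the maps that
have such a tail. The position of the tail is a proper map $b:\M^\circ\to U$.
For a $1$-cycle $Z$ on $\M_1(C_h)$, define the number $d(Z)$ by
\[
b_*(Z|_{\M^\circ})=d(Z)\,[U].
\]
Theorem \ref{thm:tails} and \eqref{eq:sigma} give
\[
d\bigl([\M_1(C_h)]^{\red}\bigr)=\sum_{k=0}^h\sigma(k)N_0(h-k).
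\]

The stack $\M_{1,1}(C_h)$ is the universal curve over $\M_1(C_h)$, and $\psi$
is the first Chern class of its relative dualizing sheaf $\omega$. So it is
enough to show, for every $1$-cycle $Z$, that
\begin{equation}\label{eq:two}
\int_{p^*Z}c_1(\omega)\cdot f^*F=2\,d(Z).
\end{equation}

By linearity we may assume that $Z$ is the pushforward of $[B]$ under a map
from a smooth connected projective curve $B$. Let $\mathcal D\to B$ be the
induced family, and put $d=d(Z)$. Choose $c\in U$ general. Then exactly $d$
members of the family have a tail over $c$, and at each of the corresponding
points of $B$ the function $b$ is a local coordinate.

We compute the divisor $f^*F_c=\{t=c\}$ on $\mathcal D$. Away from the $d$
special points of $B$, it meets each member transversally in one point of the
component $S$. Near a special point, the part of $\mathcal D$ over $U$ is the
union of two surfaces. One is $B\times U$, with coordinates $(b,t)$. The other
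is the family of tails, on which $t=b$. They are glued along the curve $t=b$
in $B\times U$. Hence, as a cycle,
\[
f^*F_c=\Sigma+E_1+\dots+E_d ,
\]
where $\Sigma=B\times\{c\}$ and the $E_j$ are the tails over $c$.

On $E_j$ the sheaf $\omega$ restricts to $\omega_{E_j}(o)$, which has degree
one. On $\Sigma$, the relative differential $dt$ is a section of $\omega$ with
no zeros away from the special points. Near the node over a special point,
$\omega$ is generated on $B\times U$ by $dt/(t-b)$. So on $\Sigma$ the section
$dt$ is $c-b$ times a generator, and has a simple zero. Thus
$\omega|_\Sigma$ has degree $d$, and the left side of \eqref{eq:two} is $d+d$.
\end{proof}

\subsection{Proof of the Main Theorem}

Lemma \ref{lem:TRR} and Proposition \ref{prop:desc} evaluate the same
invariant. Separating the term $k=0$, we find
\[
\frac{h-1}{12}N_0(h)=-\frac1{12}N_0(h)+2\sum_{k=1}^h\sigma(k)N_0(h-k),
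\]
that is,
\[
hN_0(h)=24\sum_{k=1}^h\sigma(k)N_0(h-k).
\]
Since $F_0(0)=1$ by \eqref{eq:initial}, this says
\[
q\frac{d}{dq}\log F_0=24\sum_{k\geq1}\sigma(k)q^k
=24\sum_{m\geq1}\frac{mq^m}{1-q^m},
\]
and so $F_0=\prod_{m\geq1}(1-q^m)^{-24}$. Proposition \ref{prop:points} now
gives Theorem \ref{thm:main} for every $g$.\qed

\section{Analysis of the moduli spaces along elliptic tails}\label{sec:tails}

In this section we prove Theorem \ref{thm:tails}. We first show that $\gamma$
is \'etale, because the node at the foot of an elliptic tail cannot be
smoothed. The virtual classes are then compared by a calculation in
$K$-theory.

\subsection{The gluing map}

Let $f_0:D_0\to X$ be a family of maps in $\M_0(C_{h-|\kk|})$ over a scheme
$B$. The morphism $D_0\to B\times\P^1$ induced by $\pi f_0$ is an isomorphism
over $B\times U$. Indeed, both sides are flat over $B$, and it is an
isomorphism on each fiber by Lemma \ref{lem:shape}. So every map $b:B\to U$
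lifts uniquely to a section $\tilde b$ of $D_0$. Its image $f_0(\tilde b)$ is
a section of the elliptic curve $F_b=X\times_{\P^1}B$ over $B$.

A $B$-point of $\T_\kk$ consists of maps $b_i:B\to U$ and origin-preserving
maps $u_i:(E_i,o)\to F_{b_i}$, with $u_i=0$ if $k_i=0$. Glue $E_i$ to $D_0$ by
identifying $o$ with $\tilde b_i$, and map it to $X$ by
$u_i+f_0(\tilde b_i)$, using the group law of $F_{b_i}$. This defines
$\gamma$. The translation by $f_0(\tilde b_i)$ is zero at every closed point.
Including it spares us from checking that it is zero when $B$ is not reduced.

Let $A$ be a local Artinian $\cnums$-algebra with residue field $\cnums$.

\begin{lem}\label{lem:node}
Let $f:D\to X$ in $\M_g(C_h)$ have a genus one tail $(E,o)$ over $U$, and let
$f_A:D_A\to X$ be a deformation of $f$ over $A$. Then the node $o$ is not
smoothed in $D_A$.
\end{lem}

\begin{proof}
We work analytically. Near $o$ the family is $xy=\epsilon$, where $x$ is a
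coordinate on $S$, $y$ is a coordinate on $E$, and $\epsilon$ lies in the
maximal ideal of $A$. We must show that $\epsilon=0$. As $\epsilon$ is
nilpotent, it suffices to show that $\epsilon\in(\epsilon^2)$. Replacing $A$
by $A/(\epsilon^2)$, we may therefore assume $\epsilon^2=0$.

Take the open subspace of $D_A$ supported on $E\setminus\{o\}$ and fill in its
puncture with the disc with coordinate $y$. The result is a flat deformation
$E_A$ of $E$ with a section $o=\{y=0\}$. The curve $E$ is irreducible of
arithmetic genus one, so $H^0(E,\OO(o))=\cnums$. By induction on the length of
$A$, the module $H^0(E_A,\OO(o))$ has length at most that of $A$. It contains
the constants, so it equals $A$.

The function $t$ is regular on $D_A$ in a neighborhood of $E$. At the node it
has an expansion
\[
t=a_0+\sum_{i\ge1}a_ix^i+\sum_{j\ge1}a'_jy^j,\qquad a_i,a_j'\in A,
\]
and $a_1$ is a unit because $t$ is a coordinate on $S$. On the punctured
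$y$-disc we have $x=\epsilon/y$ and $x^2=0$. Thus $t$ is a section of $\OO(o)$
on $E_A$ with polar part $a_1\epsilon/y$. Such a section is constant, so
$\epsilon=0$.
\end{proof}

To see that $\gamma$ is \'etale, we show that it identifies the deformations
over every $A$ of a closed point with those of its image. Let $f_A$ be a
deformation of the image. By Lemma \ref{lem:node} we can cut its domain at the
$g$ nodes. We obtain a genus zero family $f_0:D_0\to X$ with $g$ sections, and
$g$ pointed genus one curves $(E_i,o)$ over $A$. The sections are $\tilde b_i$
for unique $b_i\in U(A)$. Since $H^0(E_i,\OO)=A$, the function $t$ is constant
on $E_i$, and so $f_A$ maps $E_i$ to $F_{b_i}$. Put
\[
u_i=f_A|_{E_i}-f_0(\tilde b_i).
\]
This map preserves origins. If $k_i\geq1$, it is an isogeny of degree $k_i$,
because it is one on the closed fiber. If $k_i=0$, it lands in an affine open
set, so it is constant and hence zero. We have produced an $A$-point of
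$\M_0(C_{h-|\kk|})\times\T_\kk$. Cutting and gluing are mutually inverse, so
$\gamma$ is \'etale.

\subsection{The tangent-obstruction complex}

\begin{lem}[Siebert \cite{Si}]\label{lem:siebert}
Let $M$ be a Deligne--Mumford stack of finite type with two perfect
obstruction theories, dual to complexes of vector bundles $[V_0\to V_1]$ and
$[V_0'\to V_1']$. If $V_0-V_1=V_0'-V_1'$ in $K$-theory, then the two virtual
classes are equal.
\end{lem}

\begin{proof}
By \cite{BF}, the first theory presents the intrinsic normal cone
$\mathfrak C$ of $M$ as $[K/V_0]$ for a cone $K\subset V_1$, and the virtual
class is the intersection of $K$ with the zero section. By
\cite[Example 4.1.8]{Fu}, this is the part of dimension
$\operatorname{rk}(V_0-V_1)$ of
\[
c(V_1)\cap s(K)=c(V_1-V_0)\cap\bigl(c(V_0)\cap s(K)\bigr),
\]
where $s$ is the Segre class. Let $K'\subset V_1'$ be the cone of the second
theory. The cone $K''=K\times_{\mathfrak C}K'$ sits in exact sequences
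\[
0\to V_0'\to K''\to K\to0,\qquad 0\to V_0\to K''\to K'\to0 .
\]
By \cite[Example 4.1.6]{Fu},
\[
c(V_0)\cap s(K)=c(V_0)c(V_0')\cap s(K'')=c(V_0')\cap s(K').\qedhere
\]
\end{proof}

We now compute the pullback of \eqref{eq:Tred} by $\gamma$. Let $L_i$ be the
tangent line of the $i$th tail at $o$, and let $\Theta_i$ be the pullback of
$T\Mbar_{1,1}$ under the moduli map of that tail.

Every line bundle on $U$ is trivial. The relative tangent bundle of $\pi$ over
$U$ is pulled back from $U$, so it is trivial too. Hence $TX|_{\pi^{-1}(U)}$
is an extension of $\OO$ by $\OO$. On a tail we have $H^0(\OO(-o))=0$ and
$H^1(\OO(-o))=H^1(\OO)=L_i$. The sequence
\[
0\to\bigoplus_i f^*TX|_{E_i}(-o)\to f^*TX\to f_0^*TX\to0
\]
therefore gives
\[
\gamma^*Rp_*f^*TX=Rp_*f_0^*TX-\sum_i2L_i .
\]

The gluing map $\mathfrak M_{0,g}\times(\Mbar_{1,1})^g\to\mathfrak M_g$ has
normal bundle $\bigoplus_i T_{\tilde b_i}D_0\otimes L_i$. The forgetful map
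$\mathfrak M_{0,g}\to\mathfrak M_0$ has relative tangent bundle
$\bigoplus_iT_{\tilde b_i}D_0$. In our family $T_{\tilde b_i}D_0=b_i^*TU$ is
trivial, so
\[
\gamma^*T\mathfrak M_g=T\mathfrak M_0+\sum_i(1+\Theta_i+L_i).
\]
Adding the two formulas, we obtain
\begin{equation}\label{eq:K}
\gamma^*T_g^{\red}=T_0^{\red}+\sum_{i=1}^g(1+\Theta_i-L_i).
\end{equation}

If $k_i\ge1$, the differential of the isogeny trivializes $L_i$, and then
$\Theta_i=L_i^{\otimes2}$ is trivial as well. The $i$th term of \eqref{eq:K}
is thus $1$, which is the tangent bundle of $\T_{k_i}$. If $k_i=0$, then
$1+\Theta_i$ is the tangent bundle of $\T_0=U\times\Mbar_{1,1}$. Hence
\[
\gamma^*T_g^{\red}=T_0^{\red}+T(\T_\kk)-\mathrm{Ob},\qquad
\mathrm{Ob}=\bigoplus_{k_i=0}L_i .
\]

The left side is the class of the obstruction theory pulled back along the
\'etale map $\gamma$. Its virtual class is $\gamma^*[\M_g(C_h)]^{\red}$. The
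right side is the class of a product theory: the reduced theory of
$\M_0(C_{h-|\kk|})$, times the theory on the smooth stack $\T_\kk$ with
obstruction bundle $\mathrm{Ob}$. By \cite[Section 5]{BF}, its virtual class
is
\[
[\M_0(C_{h-|\kk|})]^{\red}\times\bigl(e(\mathrm{Ob})\cap[\T_\kk]\bigr).
\]
Since $c_1(L_i)=-\psi$, the second factor is $[\T_\kk]^{\vir}$. Lemma
\ref{lem:siebert} completes the proof of Theorem \ref{thm:tails}.\qed

\section{Curves on the rational elliptic surface}\label{sec:E1}

We finish by proving Theorem \ref{thm:E1}. On $Y$ we use the ordinary
obstruction theory, whose class is \eqref{eq:Tred} without the summand $1$.
Since $c_1(Y)=F$, the virtual dimension of $\M_g(C_h)$ is again $g$. Theorem
\ref{thm:tails}, equation \eqref{eq:initial}, and Propositions
\ref{prop:points} and \ref{prop:desc} hold with the same proofs. Only the
evaluation of \eqref{eq:TRR} changes.

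Now $C_h^2=2h-1$. By the divisor axiom, a term in the second sum of
\eqref{eq:TRR} vanishes unless $F\cdot C'=1$. The fibers are irreducible, so
this forces $C''=kF$ and $C'=C_{h-k}$. We claim that for every divisor
$\alpha$,
\begin{equation}\label{eq:fiber}
\langle\alpha\rangle^{\vir}_{1,kF}=\sigma(k)\,(\alpha\cdot F)\qquad(k\geq0).
\end{equation}

For $k=0$ this is the formula $-\frac1{24}\int_Yc_1(Y)\alpha$. For $k\geq1$,
move the nine points along a smooth cubic until its proper transform $E$ has
non-torsion normal bundle $N$. Write a divisor in $|kE|$ as $jE+R$, where $R$
is effective and does not contain $E$. Since $R\cdot E=0$, the divisor $R$ is
disjoint from $E$, and so $N^{k-j}$ is trivial. Hence $j=k$ and $R=0$. The
genus one stable maps of class $kF$ are therefore the $\sigma(k)$ connected
\'etale covers of $E$ of degree $k$. Each has $k$ automorphisms. Each is a
reduced point of the moduli space, because the pullback of $N$ has no
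sections. The divisor axiom now gives \eqref{eq:fiber}.

Comparing \eqref{eq:TRR} with Proposition \ref{prop:desc}, we get
\[
\frac{2h-1}{24}N_0^Y(h)+\sum_{k=0}^h\sigma(k)N_0^Y(h-k)
=2\sum_{k=0}^h\sigma(k)N_0^Y(h-k).
\]
This simplifies to $hN_0^Y(h)=12\sum_{k=1}^h\sigma(k)N_0^Y(h-k)$, so the genus
zero series is $\prod_{m\geq1}(1-q^m)^{-12}$. Proposition \ref{prop:points}
then gives Theorem \ref{thm:E1}.\qed

\end{document}
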